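# Algebraic kk-theory is a category of noncommutative motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every excisive, homotopy invariant, matrix-stable homology theory of countably generated algebras extends to a localizing invariant of dg categories. Consequently the bivariant K-theory of Cortiñas and Thom embeds fully faithfully, on such algebras, in the category of homotopy invariant truncating noncommutative motives. In particular, kk is derived Morita invariant and satisfies localization, Nisnevich descent and cdh descent. In characteristic zero we compute $kk_*(A,B)$ for every smooth commutative $A$ and every $B$, and we identify kk on smooth affine varieties with bivariant $KGL$-theory. We also determine which finitely generated commutative algebras satisfy the universal coefficient theorem.

## 1. Introduction

Throughout, $k$ is a field or a countable commutative ring, such as $\mathbb Z$. Algebras are associative $k$-algebras, not necessarily unital, and $A^+$ is the unitalization. An *extension* is any short exact sequence of algebras. Thus $kk$ is the theory of [CT] whose underlying category is vector spaces if $k$ is a field, and sets otherwise.

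A module or algebra is *countable* if it is countably generated as a $k$-module. A dg category is countable if it has countably many objects and countable morphism complexes. This is the analogue of separability in Kasparov theory.

### Previous work

Cortiñas and Thom constructed the universal excisive, homotopy invariant, $M_\infty$-stable functor $j:\mathrm{Alg}\to kk$ and proved that $kk_*(k,B)=KH_*(B)$. They asked when $kk_*(A,B)$ can be computed from $KH(A)$ and $KH(B)$, and left open whether the ground ring generates $kk$ [CT, §8.3]. Garkusha [G1, G2] and Ellis–Rodríguez Cirone [ER] gave homotopical models of $kk$. Computations such as those for Leavitt path algebras [CM] proceed by building the algebra from $k$ by triangles.

A second bivariant theory, that of noncommutative motives, is universal for localizing invariants of dg or stable categories [BGT]. Tabuada's homotopy invariant version also corepresents $KH$ [T]. It is related to Morel–Voevodsky theory by work of Robalo, Tabuada and Van den Bergh [Ro, TV]. Efimov has computed morphisms between localizing motives, including the K-homology of smooth varieties [E].

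Land and Tamme proved that truncating localizing invariants satisfy excision [LT]. This gives a functor from $kk$ to truncating motives. To compute $kk$ one needs the opposite direction, which is the subject of this paper. To my knowledge, even Zariski descent and derived Morita invariance for $kk$ have not been established before.

### Results

Let $\mathcal T$ be a presentable stable ∞-category. A functor on algebras or on small dg categories is *$\omega_1$-finitary* if its value on each object is the colimit of its values on the countable subobjects.

A *homology theory* is an $\omega_1$-finitary functor $H:\mathrm{Alg}\to\mathcal T$ that sends extensions to fibre sequences and inverts $A\to A[t]$ and $A\to M_\infty A$. Any functor on countable algebras with the last three properties extends to a homology theory by left Kan extension.

A *motivic invariant* is an $\omega_1$-finitary localizing invariant $E:\mathrm{dgCat}_k\to\mathcal T$ that inverts $\mathcal C\to\mathcal C[t]$ and is *truncating*. The last condition means that $E(R)\simeq E(H^0R)$ for dg algebras $R$ in cohomological degrees $\le0$. Put
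$$H_E(A)=\operatorname{fib}\big(E(A^+)\to E(k)\big).$$
For unital $A$ this is $E(A)$. Let $U:\mathrm{dgCat}_k\to\mathrm{Mot}$ be the universal motivic invariant.

**Theorem A.** *A functor $H:\mathrm{Alg}\to\mathcal T$ is a homology theory if and only if $H\simeq H_E$ for some motivic invariant $E$.*

**Theorem B.** *For every countable algebra $A$ and every algebra $B$, the natural map*
$$kk_n(A,B)\longrightarrow\pi_n\operatorname{map}_{\mathrm{Mot}}(H_UA,H_UB)$$
*is an isomorphism for all $n\in\mathbb Z$.*

Thus theorems about motivic invariants hold in $kk$ for countable algebras, and hence in every theory that factors through $kk$. For example, countable unital algebras that are Morita equivalent as dg categories are $kk$-equivalent. Nisnevich squares of countable commutative algebras give distinguished triangles in $kk$.

In the remaining theorems $k$ is a field. For a quasi-projective variety $X$, let $A_X$ be the coordinate ring of an affine vector bundle torsor over $X$ (Jouanolou's device). If $X$ is affine, take $A_X=\mathcal O(X)$. Write $KH(X_B)=KH(\operatorname{Perf}X\otimes B)$, extended to nonunital $B$ by unitalization.

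**Theorem C (Poincaré duality).** *Let $X=\bar X\setminus D$, with $\bar X$ smooth projective and $D=D_1\cup\dots\cup D_r$ a normal crossings divisor whose intersections $D_I=\bigcap_{i\in I}D_i$ are smooth. Then, naturally in the algebra $B$,*
$$kk_n(A_X,B)\cong\pi_n\operatorname{fib}\big(KH(\bar X_B)\to KH(D_B)\big).$$
*In particular, $kk_n(A_Y,A_Z)\cong K_n(Y\times Z)$ for smooth projective $Y$ and $Z$.*

In characteristic zero this covers every smooth commutative algebra. For example, if $C$ is the complex elliptic curve $y^2=x^3-x$, then
$$kk_0\big(\mathbb C[x,y]/(y^2-x^3+x),\mathbb C\big)\cong\mathbb Z\oplus C(\mathbb C).$$

**Theorem D.** *Let $\operatorname{char}k=0$. Every finitely generated commutative algebra is dualizable in the idempotent completion of $kk$. For smooth affine $X$ and $Y$,*
$$kk_n(\mathcal O(X),\mathcal O(Y))\cong\operatorname{Hom}_{SH(k)}\big(\Sigma^\infty_+Y[n],\,KGL\wedge\Sigma^\infty_+X\big).$$

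Say that $A$ *satisfies the UCT* if $kk_*(A,B)\to\pi_*\operatorname{map}_{KH(k)}(KH(A),KH(B))$ is bijective for all $B$. Such algebras form the bootstrap category of [CT].

**Theorem E.**

1. *Suppose $kk_*(A,-)$ preserves filtered colimits. Then $A$ satisfies the UCT if and only if it lies in the thick subcategory generated by $k$. In characteristic zero the hypothesis holds for every finitely generated commutative $A$.*
2. *For $Y$ smooth projective, the following are equivalent: $A_Y$ satisfies the UCT; $[\mathcal O_\Delta]$ lies in the image of $K_0(Y)\otimes K_0(Y)\to K_0(Y\times Y)$; $A_Y\cong k^n$ in $kk$ for some $n$.*
3. *Over any field, and over $\mathbb Z$, there is an algebra $B$ with $KH_*(B)=0$ and $j(B)\ne0$.*

We do not claim that algebras generate $\mathrm{Mot}$, and we do not determine the bootstrap category beyond the hypothesis in E(1). The truncating condition cannot be omitted in general. Over $\mathbb Q[x]$ it does not follow from homotopy invariance [E], while Proposition 5.2 shows that excision forces it.

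### Method

We apply $H$ to the homotopy category of a dg category, regarded only as a linear category. We then force homotopy invariance and stabilize along iterated Calkin categories, which produces a localizing invariant (§3). The main point is that this does not change the value on an algebra (§4). The reason is that all differentials in an iterated Calkin category of an algebra can be rescaled simultaneously to zero.

The use of iterated Calkin categories was suggested by Efimov's formula for morphisms of motives [E]; see also [RSW]. The proof of Proposition 3.3 follows the pattern of Goodwillie's construction of excisive approximations [Go].

## 2. Homology theories on linear categories

Fix a homology theory $H$. Polynomially homotopic homomorphisms induce homotopic maps. A square-zero algebra is contractible via $a\mapsto ta$, so every surjection with nilpotent kernel is an $H$-equivalence. Corner embeddings $A\to M_SA$ into finitely supported matrices are $H$-equivalences for every set $S$. For finite $S$ see [CT, §6.6], and for uncountable $S$ use that $H$ is $\omega_1$-finitary.

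We use the two-out-of-six rule: if $gf$ and $hg$ are equivalences, then so is $f$. We also use the identity behind the rotations of [CT, §3.4]:
$$(1-t^2)^2+(2t-t^3)t=1.\tag{1}$$

Let $\mathcal A$ be a small $k$-linear category, possibly without identities. Let $\operatorname{Arr}\mathcal A=\bigoplus_{x,y}\mathcal A(x,y)$, where noncomposable products are zero. Let $\mathcal R\mathcal A$ be the algebra generated by symbols $[f]$, linear in $f\in\mathcal A(x,y)$, with $[g][f]=[gf]$ for composable pairs. The second construction is due to Joachim (see [CE]) and is functorial for all linear functors. Put $H(\mathcal A)=H(\mathcal R\mathcal A)$.

**Lemma 2.1.** *The projection $\pi:\mathcal R\mathcal A\to\operatorname{Arr}\mathcal A$ is an $H$-equivalence.*

*Proof.* Let $S=\operatorname{ob}\mathcal A\sqcup\{*\}$. Define $\beta:\operatorname{Arr}\mathcal A\to M_S\mathcal R\mathcal A$ by $\beta(f)=e_{yx}\otimes[f]$ for $f:x\to y$. Consider the columns and rows
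$$v_x=(1-t^2)e_*+te_x,\qquad w_x=(1-t^2)e_*^{\top}+(2t-t^3)e_x^{\top}.$$
By (1), $w_xv_x=1$. Hence $f\mapsto v_yw_x\otimes f$ defines homotopies from the corner embeddings to $\beta\pi$ and to $M_S(\pi)\beta$. Apply two-out-of-six. ∎

**Lemma 2.2.** *Let $\mathcal J$ be a possibly nonunital linear category and $\mathcal P$ a full subcategory with identities. Suppose every morphism of $\mathcal J$ is a finite sum of morphisms factoring through objects of $\mathcal P$. Then $H(\mathcal P)\simeq H(\mathcal J)$.*

*Proof.* By repeatedly adjoining factorizations and identities, we write the pair as an $\omega_1$-directed union of countable pairs with the same property. So assume it is countable. Put $R=\operatorname{Arr}\mathcal J$ and $A=\operatorname{Arr}\mathcal P=eRe$, where $e$ is the idempotent multiplier $\sum_{x\in\mathcal P}1_x$.

A *pairing* $\mathsf V$ consists of a right $A$-module $V$, a left $A$-module $W$, and a bimodule map $\langle\,,\rangle:W\otimes_kV\to A$. It defines an algebra $K(\mathsf V)=V\otimes_AW$ with product
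$$(v\otimes w)(v'\otimes w')=v\langle w,v'\rangle\otimes w'.$$
A morphism of pairings is a pair of module maps preserving $\langle\,,\rangle$. For orthogonal sums, $K(\mathsf V^{(S)})=M_SK(\mathsf V)$.

Any two morphisms $f,g:\mathsf V\to\mathsf V'$ induce homotopic maps under $H\circ K$. Indeed, by (1) the formulas
$$v\mapsto\big((1-t^2)fv,\ t\,gv\big),\qquad w\mapsto\big((1-t^2)fw,\ (2t-t^3)gw\big)$$
give a homotopy in $M_2K(\mathsf V')$ from $K(f)$ in the first corner to $K(g)$ in the second. The case $f=g=\mathrm{id}$ identifies the two corners.

Choose countable spanning families $(p_i)_{i\ge1}$ of $Re$ and $(q_i)_{i\ge1}$ of $eR$, and put $p_0=q_0=e$. Let $m=(q_ip_j)_{i,j\ge0}$. Let $\mathsf V$ be the pairing $\langle w,v\rangle=wmv$ on finitely supported rows and columns over $A$. The homomorphism
$$\rho:K(\mathsf V)\to R,\qquad v\otimes w\mapsto\sum_{i,j}p_iv_iw_jq_j$$
is surjective by hypothesis. A product $xyz$ in $K(\mathsf V)$ depends on $y$ only through $\rho(y)$, so $(\ker\rho)^3=0$. Thus $\rho$ is an $H$-equivalence.

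Let $\mathsf A=(A,A)$ be the multiplication pairing. Since $A$ has local units, $K(\mathsf A)=A$. The zeroth coordinate gives $\iota:\mathsf A\to\mathsf V$, and $\rho K(\iota)$ is the inclusion $A\subset R$.

Write $m=m'+m''$, with $m'$ lower triangular and $m''$ strictly upper triangular. The maps $v\mapsto(v,m''v)$ and $w\mapsto(wm',w)$ preserve finite support. They define a morphism $\mathsf V\to\mathsf A^{(S)}$, where $S=\mathbb N\sqcup\mathbb N$. In
$$\mathsf A\xrightarrow{\ \iota\ }\mathsf V\longrightarrow\mathsf A^{(S)}\xrightarrow{\ \iota^{(S)}}\mathsf V^{(S)},$$
each composite of two arrows induces the same map as a corner embedding. Hence $K(\iota)$ is an $H$-equivalence. ∎

From now on linear categories have identities. Call $\mathcal P\to\mathcal A\to\mathcal B$ a *quotient sequence* if the first functor is fully faithful and the second induces an equivalence $\mathcal A/[\mathcal P]\simeq\mathcal B$. Here $[\mathcal P]$ is the ideal generated by the identities of objects from $\mathcal P$.

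**Corollary 2.3.**

1. *Isomorphic functors induce homotopic maps. A fully faithful functor whose image generates the target under finite sums and retracts is an $H$-equivalence.*
2. *On additive categories, $H$ preserves finite products and $H(f\oplus g)=H(f)+H(g)$.*
3. *$H$ sends quotient sequences to fibre sequences.*

*Proof.* (1) An isomorphism of functors on $\mathcal A$ is a functor on the category obtained by doubling each object. The two inclusions of $\mathcal A$ in that category are $H$-equivalences by Lemma 2.2, and they have a common retraction. This proves the first assertion, so equivalences of categories are $H$-equivalences. Lemma 2.2 now gives the second.

(2) Apply (1) to $\mathcal A\sqcup\mathcal B\to\mathcal A\times\mathcal B$, and use $\operatorname{Arr}(\mathcal A\sqcup\mathcal B)=\operatorname{Arr}\mathcal A\times\operatorname{Arr}\mathcal B$. Then factor $f\oplus g$ through the product.

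(3) Apply excision to $\operatorname{Arr}[\mathcal P]\subset\operatorname{Arr}\mathcal A$, and Lemma 2.2 to $[\mathcal P]$. ∎

## 3. Construction of a localizing invariant

### Exact sequences

For a dg category $\mathcal C$, let $\mathcal C^0$ be the linear category of all degree zero morphisms, closed or not. The notations $Z^0\mathcal C$, $H^0\mathcal C$ and $D\mathcal C$ (the derived category) are as usual. A dg functor $f$ induces extension and restriction functors $f^*\dashv f_*$ on derived categories.

Call a dg category *null* if all its objects are contractible. A *sequence* is a diagram $e=(\mathcal A\xrightarrow{i}\mathcal B\xrightarrow{p}\mathcal C)$ such that $pi$ lands in the full subcategory $\mathcal C_{\rm null}$ of contractible objects. It is *exact* if $i^*$ is fully faithful and $D\mathcal B/D\mathcal A\simeq D\mathcal C$. Equivalently, the corresponding statement for perfect modules holds up to direct summands [K, §4.6]. In that case $p_*$ is fully faithful and there are triangles
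$$i^*i_*Y\to Y\to p_*p^*Y.\tag{2}$$
Tensoring with a flat algebra preserves exact sequences [Dr, §1.6].

If a functor $G$ vanishes on null categories, let $\delta_G(e)$ be the total cofibre of $G$ on the square formed by $\mathcal A,\mathcal B,\mathcal C_{\rm null},\mathcal C$. Such a functor is *localizing* if $\delta_G(e)=0$ for all exact $e$. The case $\mathcal A=\emptyset$ is Morita invariance.

**Lemma 3.1.** *If a functor on countable dg categories is localizing, homotopy invariant or truncating, then so is its left Kan extension to all small dg categories.*

*Proof.* The extension is the colimit over countable subcategories, so the last two cases are immediate. For the first, it suffices to write each exact sequence $e$ as an $\omega_1$-directed union of countable exact sequences.

Exactness amounts to two conditions. First, for all objects $x,y$ of the relevant category and all $n$, the maps
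$$H^n\mathcal A(x,y)\to H^n\mathcal B(ix,iy),\qquad \operatorname{Hom}_{D\mathcal B/\langle\mathcal A\rangle}(x,y[n])\to H^n\mathcal C(px,py)$$
are bijective. Second, every object of $\mathcal C$ is a homotopy retract of the image of a finite twisted complex over $\mathcal B$.

The four displayed modules commute with directed unions of sequences. They are countable when the sequence is countable; for the third, note that the Bousfield localization of $y$ is obtained by attaching countably many cells. So any countable subsequence $e_0$ lies in a countable $e_1$ in which the kernels and cokernels for $e_0$ die, and which witnesses the second condition for the objects of $e_0$. Iterating, we obtain a countable exact sequence $\bigcup_n e_n$. Increasing unions of exact sequences are exact, which completes the proof. ∎

### Calkin categories

Let $\kappa$ be an infinite cardinal. An object of $T_\kappa\mathcal C$ is a formal sum $X=\bigoplus_{i\in I}x_i[n_i]$, with $I\subset\kappa$, together with a column-finite matrix $\alpha$ of degree one. We require that $d\alpha+\alpha^2=0$ and that there be no infinite sequence $(i_r)$ with all $\alpha_{i_{r+1}i_r}\ne0$. Morphisms are column-finite matrices, with differential
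$$Df=df+\alpha f-(-1)^{|f|}f\alpha.$$
Let $\operatorname{Tw}\mathcal C$ be the full subcategory where $I$ is a finite subset of $\mathbb N$.

These objects are semifree modules with a chosen basis, and each is the directed union of its finite subcomplexes. Thus $H^0T_\kappa\mathcal C$ is a full triangulated subcategory of $D\mathcal C$. If the cardinality $|\mathcal C|$ is at most $\kappa$, this subcategory consists, up to isomorphism, of the modules whose cohomology has cardinality at most $\kappa$. In that case $|T_\kappa\mathcal C|\le2^\kappa$.

The matrices with finitely many nonzero rows form a dg ideal of $T_\kappa\mathcal C$. Let $Q_\kappa\mathcal C$ be the quotient by this ideal. Let $0_{\mathcal C}$ have the objects of $\mathcal C$ and only zero morphisms. Dropping $\kappa$, we have a strictly natural commutative square
$$\begin{matrix}\mathcal C&\longrightarrow&T\mathcal C\\ \downarrow&&\downarrow\\ 0_{\mathcal C}&\longrightarrow&Q\mathcal C.\end{matrix}\tag{3}$$

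**Lemma 3.2.** *The sequence $\mathcal C\to T\mathcal C\to Q\mathcal C$ is exact. If $e$ is an exact sequence of categories of cardinality at most $\kappa$, then $Qe$ is exact.*

*Proof.* With $Y'$ running over the finite subcomplexes of $Y$,
$$H^0Q\mathcal C(X,Y)=\operatorname{colim}_{Y'}\operatorname{Hom}_{D\mathcal C}(X,Y/Y').\tag{4}$$
Every map from a finite twisted complex to a semifree module factors through a finite subcomplex. Hence the maps $Y\to Y/Y'$ are cofinal among the maps out of $Y$ with finite cone. So (4) identifies $H^0Q\mathcal C$ with the Verdier quotient $H^0T\mathcal C/H^0\operatorname{Tw}\mathcal C$. This proves the first assertion.

For the second, (4) shows that $H^0Q\mathcal A\to H^0Q\mathcal B$ is fully faithful. The functors in (2) preserve the cardinality bound, so $H^0T\mathcal B/H^0T\mathcal A\simeq H^0T\mathcal C$. Therefore $H^0Q\mathcal B/H^0Q\mathcal A$ is the quotient of $H^0T\mathcal C$ by the thick subcategory generated by $p(\mathcal B)$. This quotient is $H^0Q\mathcal C$. ∎

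Let $G:\mathrm{dgCat}_k\to\mathcal T$ be Morita invariant and homotopy invariant, and suppose it sends finite disjoint unions to direct sums. As in Corollary 2.3, $G$ identifies isomorphic dg functors and is additive on direct sums of functors. The countable direct sum functor $s$ on $T\mathcal C$ satisfies $s\cong\mathrm{id}\oplus s$, so $G(T\mathcal C)=0$. Thus (3) gives a natural map $G(\mathcal C)\to\Omega G(Q\mathcal C)$.

Put $\kappa_0=\max(|k|,\aleph_0)$ and $\kappa_{m+1}=2^{\kappa_m}$. Put $Q^0=\mathrm{id}$ and $Q^{m+1}=Q_{\kappa_m}Q^m$. For countable $\mathcal C$ we have $|Q^m\mathcal C|\le\kappa_m$. Define
$$G_\infty(\mathcal C)=\operatorname{colim}_m\Omega^mG(Q^m\mathcal C).$$

**Proposition 3.3.** *$G_\infty$ is a localizing invariant of countable dg categories.*

*Proof.* The functor $Q$ preserves null categories, so $G_\infty$ vanishes on them. By Lemma 3.2 it suffices to prove the following: if $e=(\mathcal A\to\mathcal B\to\mathcal C)$ is exact of cardinality at most $\kappa$, then $\delta_G(e)\to\Omega\delta_G(Qe)$ is null.

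Let $\mathcal C'\subset T\mathcal C$ be the full subcategory of perfect modules, and let $\mathcal B'\subset T\mathcal B$ be its preimage. Let $\mathcal C''\subset Q\mathcal C$ and $\mathcal B''\subset Q\mathcal B$ be the full subcategories on the same objects. Put
$$e'=(T\mathcal A\to\mathcal B'\to\mathcal C'),\qquad e''=(Q\mathcal A\to\mathcal B''\to\mathcal C'').$$
The square of sequences $(e,e',0_e,e'')$ maps to the square $(e,Te,0_e,Qe)$. Hence our map factors through $\delta_G(e')\times_{\delta_G(e'')}\delta_G(0_e)$. We show that all three terms vanish.

This is clear for $0_e$. The category $\mathcal C''$ is null, and $Q\mathcal A\to\mathcal B''$ is a Morita equivalence because $Qe$ is exact. So $\delta_G(e'')=0$.

Let $\mathcal Y_1\subset\mathcal B'$ consist of the objects killed by $p^*$, and let $\mathcal Y_2\subset\mathcal B'$ consist of those in the essential image of $p_*$. Then $T\mathcal A\to\mathcal Y_1$ and $\mathcal Y_2\to\mathcal C'$ are quasi-equivalences. Form a dg category $\mathcal W$ on $\operatorname{ob}\mathcal Y_1\sqcup\operatorname{ob}\mathcal Y_2$ with the morphisms of $\mathcal B'$, except that the acyclic complexes of morphisms from $\mathcal Y_1$ to $\mathcal Y_2$ are replaced by zero. By (2), $\mathcal W\to\mathcal B'$ is a Morita equivalence.

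Multiplying the morphisms from $\mathcal Y_2$ to $\mathcal Y_1$ by $t$ defines a dg functor $\mathcal W\to\mathcal W[t]$. It is a deformation retraction onto $\mathcal Y_1\sqcup\mathcal Y_2$. Thus $G(\mathcal B')\simeq G(\mathcal Y_1)\oplus G(\mathcal Y_2)$, and $\delta_G(e')=0$. ∎

### The extension

Write $\mathcal C[\Delta^q]=\mathcal C\otimes k[t_0,\dots,t_q]/(\sum t_i-1)$. For a functor $P$ on dg categories or on unital algebras, put $LP(\mathcal C)=|P(\mathcal C[\Delta^\bullet])|$. By the usual simplicial homotopy [W], $LP$ is homotopy invariant. If $P$ is already homotopy invariant, then $P\simeq LP$.

Given a homology theory $H$, define
$$F(\mathcal C)=H(H^0\operatorname{Tw}\mathcal C),\qquad G=LF,\qquad \widehat H=L(G_\infty).$$
By Corollary 2.3, $F$ is Morita invariant and sends finite disjoint unions to sums. So Proposition 3.3 applies to $G$, and $\widehat H$ is localizing and homotopy invariant on countable dg categories. We extend it to all small dg categories by Lemma 3.1.

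## 4. The value on an algebra

An *operation* is a finite composite $\Phi$ of the functors $\operatorname{Tw}$, $T_\kappa$, $Q_\kappa$ and $(-)[\Delta^q]$. In this section $B$ ranges over unital algebras, and $L$ is applied in the variable $B$.

**Lemma 4.1 (Rescaling).** *Let $\Phi$ be an operation.*

1. *$\Phi(B)$ has a full dg subcategory with zero differential that contains every object up to isomorphism in $\Phi(B)^0$.*
2. *For the inclusion $u:Z^0\Phi(B)\to\Phi(B)^0$, the transformation $H(u)$ becomes an equivalence after applying $L$.*

*Proof.* For a dg category $\mathcal C$, let $\mathcal C_t$ be $\mathcal C[t]$ with differential $td$. Let $\mathcal C^\natural$ be $\mathcal C$ with zero differential. For each of the four basic operations $\Psi$ there is a natural $k[t]$-linear dg functor
$$(\Psi\mathcal C)_t\longrightarrow\Psi(\mathcal C_t).$$
For $(-)[\Delta^q]$ it is the evident isomorphism. For the others it sends $(X,\alpha)$ to $(X,t\alpha)$ and is the evident map on matrices. This is well defined: the Maurer–Cartan equation is multiplied by $t^2$, and the differential on morphisms is multiplied by $t$.

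At $t=1$ this functor is the identity. At $t=0$ it is a dg functor $(\Psi\mathcal C)^\natural\to\Psi(\mathcal C^\natural)$. The latter is a *graded equivalence*, meaning that it is bijective on morphism complexes and essentially surjective for degree zero isomorphisms. Each basic operation preserves graded equivalences. Both statements follow because the identity matrix is a degree zero isomorphism $(X,\alpha)\cong(X,0)$.

Since $B$ has zero differential, $B_t=B[t]$ and $B^\natural=B$. By composition we obtain a natural dg functor $\Phi(B)_t\to\Phi(B[t])$. It specializes at $t=1$ to the identity, and at $t=0$ to a graded equivalence $z:\Phi(B)^\natural\to\Phi(B)$. The image of $z$ proves (1).

Closed morphisms of $\Phi(B)$ remain closed in $\Phi(B)_t$. So we obtain a natural functor
$$Z^0\Phi(B)\longrightarrow Z^0\Phi(B[t])$$
whose evaluations at $1$ and $0$ are the identity and $zu$. After applying $L$ the two evaluations are homotopic, so $H(zu)$ becomes homotopic to the identity. On the other hand, $uz:\Phi(B)^0\to\Phi(B)^0$ is an equivalence of categories. This proves (2). ∎

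For $X\in\operatorname{Tw}\mathcal C$, let $cX=X\oplus X[1]$ be the cone of the identity. Projection onto $X$ gives a natural bijection
$$Z^0\operatorname{Hom}(Y,cX)\cong\operatorname{Hom}^0(Y,X).\tag{5}$$
Thus $c:(\operatorname{Tw}\mathcal C)^0\to Z^0\operatorname{Tw}\mathcal C$ is a functor, natural in $\mathcal C$. Explicitly, the closed degree zero maps $cX\to cY$ are the matrices
$$\begin{pmatrix}f&h\\-Df&f-Dh\end{pmatrix},\qquad |f|=0,\quad|h|=-1,\tag{6}$$
and $c(f)$ is the matrix with $h=0$.

Put $M(\mathcal C)=H((\operatorname{Tw}\mathcal C)^0)$ and $Z(\mathcal C)=H(Z^0\operatorname{Tw}\mathcal C)$. The composite of $c$ with the projection to $H^0\operatorname{Tw}\mathcal C$ is zero on morphisms. So we have a natural sequence with a canonical nullhomotopy
$$M(\mathcal C)\xrightarrow{\ c\ }Z(\mathcal C)\longrightarrow F(\mathcal C).\tag{7}$$

**Lemma 4.2.** *If $\mathcal C=\Phi(B)$, then (7) is a fibre sequence.*

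*Proof.* Let $\mathcal P$ have the objects of $\operatorname{Tw}\mathcal C$, with $\mathcal P(X,Y)=Z^0\operatorname{Hom}(cX,cY)$. A closed morphism is nullhomotopic exactly when it factors through some $cX$. Hence $\mathcal P\to Z^0\operatorname{Tw}\mathcal C\to H^0\operatorname{Tw}\mathcal C$ is a quotient sequence.

It remains to show that $c:(\operatorname{Tw}\mathcal C)^0\to\mathcal P$ is an $H$-equivalence. By Lemma 4.1(1), we may restrict both categories to objects between which $D=0$. By (6), $c$ is then a section of an extension with square-zero kernel. ∎

**Proposition 4.3.** *For countable unital $B$, the natural map $H(B)\to F(B)\to\widehat H(B)$ is an equivalence.*

*Proof.* **Step 1: $M$ is homotopy invariant and sends (3) to a pushout.** The functor $(\operatorname{Tw}\mathcal C)^0[t]\to(\operatorname{Tw}(\mathcal C[t]))^0$ is an equivalence, which gives homotopy invariance. The categories $T\mathcal C$ and $Q\mathcal C$ have shifts and finite sums. So applying $(\operatorname{Tw}-)^0$ to (3) gives, up to equivalence,
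$$(\operatorname{Tw}\mathcal C)^0\to(T\mathcal C)^0\to(Q\mathcal C)^0.$$
This is a quotient sequence, since a matrix has finitely many nonzero rows exactly when it factors through a finite sum.

**Step 2: the transition maps become equivalences.** Fix $m$ and $q$. Take the square (3) for $\mathcal C=Q^mB$ and $\kappa=\kappa_m$, and apply $(-)[\Delta^q]$. Three vertices are values of operations on $B$, and $M$, $Z$, $F$ vanish on the fourth.

By Step 1, $M$ sends this square to a pushout. By Lemma 4.1(2), so does $Z$ after applying $L$ in $B$. By Lemma 4.2, the same then holds for $F$. Realizing over $q$ shows that
$$G(Q^mB)\to\Omega G(Q^{m+1}B)$$
becomes an equivalence after applying $L$. Therefore $\widehat H(B)\simeq LG(B)\simeq LF(B)$.

**Step 3: $H(B)\simeq LF(B)$.** The map $H(B)\to F(B)$ factors through $Z(B)$. By Lemma 4.2, we must show that $H(B)\oplus LM(B)\to LZ(B)$ is an equivalence. By Lemma 4.1(2) and Step 1, it is equivalent to show this for
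$$(\mathrm{incl},uc):H(B)\oplus M(B)\to M(B).$$

Now $M(B)=H(\mathcal G)$, where $\mathcal G$ is the category of finitely generated graded free $B$-modules, and $uc$ is the functor $\mathrm{id}\oplus[1]$. Write $\mathcal G=\mathcal G_{<0}\times\mathcal G_0\times\mathcal G_{>0}$. Since $H(B)\simeq H(\mathcal G_0)$, we must show that
$$\mathcal G_{\le0}\times\mathcal G_{>0}\xrightarrow{\ \mathrm{id}\oplus[1]\ }\mathcal G\longrightarrow\mathcal G_{<0}\times\mathcal G_{>0}$$
is an $H$-equivalence.

Identify $\mathcal G_{\le0}$ with $\mathcal G_{<0}$ by $[1]$. The composite becomes $\mathrm{id}\oplus n$, where $n$ moves each homogeneous summand one step towards degree zero and discards whatever arrives there. The sum $N=\bigoplus_{r\ge0}n^{2r}$ is finite on each object, and
$$N\cong\mathrm{id}\oplus n^2N\cong\mathrm{id}\oplus Nn^2.$$
So $1-H(n)^2$ is invertible, and hence so is $1+H(n)$. ∎

## 5. Proofs of Theorems A and B

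In the next two statements, $E$ is an $\omega_1$-finitary, homotopy invariant, localizing invariant such that $H_E$ is excisive.

**Lemma 5.1.** *$H_E$ is a homology theory, and $E(\mathcal A)\simeq H_E(\mathcal A)$ naturally in linear categories $\mathcal A$.*

*Proof.* Let $R$ be $\mathcal R\mathcal A$ or $\operatorname{Arr}\mathcal A$. Let $R^\sharp$ have objects $\operatorname{ob}\mathcal A\sqcup\{*\}$ and morphism modules $1_yR^+1_x$, where $1_*=1$. There are functors $\mathcal A\to R^\sharp\leftarrow R^+$, and the second is a Morita equivalence. They give a map
$$E(\mathcal A)\to\operatorname{cofib}\big(E(k)\to E(R^+)\big)\simeq H_E(R).\tag{8}$$
This map is compatible with $\pi$. It is natural for all functors when $R=\mathcal R\mathcal A$, and for inclusions when $R=\operatorname{Arr}\mathcal A$.

Take $R=\operatorname{Arr}\mathcal A$. Then $\mathcal A\to R^\sharp$ is fully faithful. The module $R=\bigoplus_x1_xR^+$ lies in $D\mathcal A$, and $R^+/R=k$ is right orthogonal to $D\mathcal A$. So $D(R^+)/D\mathcal A\simeq Dk$, and (8) is an equivalence.

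Apply this to the category with countably many objects and all morphism modules equal to a unital algebra $A$. It gives $H_E(A)\simeq H_E(M_\infty A)$. Matrix stability and homotopy invariance for nonunital algebras follow by excision. So $H_E$ is a homology theory, and Lemma 2.1 finishes the proof. ∎

**Proposition 5.2 (Excision implies truncation).** *For every dg category $\mathcal C$ in degrees $\le0$, the map $E(\mathcal C)\to E(H^0\mathcal C)$ is an equivalence.*

*Proof.* Take the full subcategory of $\operatorname{Tw}\mathcal C$ on the objects $x$ and $c(x[-n])$, for $x\in\mathcal C$ and $n\ge1$. Let $\mathcal D$ be its truncation $\tau_{\le0}$. We have only added contractible objects, so it suffices to treat $\mathcal D$. Put $\mathcal Z=Z^0\mathcal D$, let $p:\mathcal Z\to\mathcal D$ be the inclusion, and let $\mathcal P\subset\mathcal Z$ be the full subcategory on the added objects.

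Write $h_y$ for representable $\mathcal Z$-modules. By (5), for $x\in\mathcal C$ the module $p_*p^*h_x=\mathcal D(-,x)$ is a complex
$$\cdots\to h_{c(x[-2])}\to h_{c(x[-1])}\to h_x.\tag{9}$$
So the cone of the unit $h_x\to p_*p^*h_x$ lies in $D\mathcal P$. The same holds for $h_y$ with $y\in\mathcal P$, since $p^*h_y=0$. Hence it holds for all modules. It follows that $\ker p^*=D\mathcal P$, and that the counit is invertible on the image of $p^*$, which generates $D\mathcal D$. Therefore $\mathcal P\to\mathcal Z\to\mathcal D$ is exact.

Also, (9) shows that $\mathcal P\to\mathcal Z\to H^0\mathcal D$ is a quotient sequence. By Lemma 5.1 and Corollary 2.3, $E$ sends it to a fibre sequence. Comparing the two sequences gives $E(\mathcal D)\simeq E(H^0\mathcal D)$. ∎

**Proof of Theorem A.** Truncating invariants send Milnor squares to pullbacks [LT, Theorem 3.3; see Remark 1.18 there for the $k$-linear setting]. So if $E$ is motivic, $H_E$ is excisive, and it is a homology theory by Lemma 5.1.

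Conversely, let $H$ be a homology theory. Proposition 4.3 and excision for $H$ give $H_{\widehat H}\simeq H$ on countable algebras, hence on all algebras. By Proposition 5.2, $\widehat H$ is truncating, so it is a motivic invariant. ∎

### The two universal categories

Let $\mathbf{kk}$ be the ∞-categorical localization of $\mathrm{Alg}$ at the $kk$-equivalences. With surjections as fibrations, $\mathrm{Alg}$ is a category of fibrant objects with homotopy category $kk$ [G1, ER]. Thus $\mathbf{kk}$ has finite limits and extensions give fibre sequences [C2, Proposition 7.5.6]. It is stable because its loop functor is invertible. Every homology theory inverts $kk$-equivalences [CT, Theorem 6.6.2], and so induces an exact functor on $\mathbf{kk}$.

The countable algebras span a stable subcategory $\mathbf{kk}^c$. Indeed, suspension is given by tensoring with $\sigma=(t-1)k[t^{\pm1}]$ [CT, §7.3]. Moreover, every morphism between countable algebras is, after looping, isomorphic to a homomorphism between countable algebras [CT, Lemma 6.3.11].

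Define $\mathbf j:\mathrm{Alg}\to\operatorname{Ind}(\mathbf{kk}^c)$ by $B\mapsto\operatorname{map}_{\mathbf{kk}}(-,B)$. In the defining formula
$$kk(A,B)=\operatorname{colim}_n[J^nA,\mathcal M_\infty B^{\mathcal S^n}]$$
of [CT], the algebra $J^nA$ is countable when $A$ is. So each homomorphism or homotopy involves only a countable subalgebra of $B$. Hence $\mathbf j$ is $\omega_1$-finitary, and it is a homology theory.

Define $\mathrm{Mot}$ by localizing presheaves of spectra on countable dg categories at the set of maps expressing localization, homotopy invariance and truncation. By Lemma 3.1, colimit-preserving functors $\mathrm{Mot}\to\mathcal T$ are equivalent to motivic invariants with values in $\mathcal T$.

The homology theory $H_U$ induces a colimit-preserving functor $\iota:\operatorname{Ind}(\mathbf{kk}^c)\to\mathrm{Mot}$ with $\iota\mathbf j\simeq H_U$. Theorem B is a consequence of the following statement.

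**Theorem 5.3.** *The functor $\iota$ is fully faithful.*

*Proof.* The motivic invariant $\widehat{\mathbf j}$ induces $r:\mathrm{Mot}\to\operatorname{Ind}(\mathbf{kk}^c)$ with $rU\simeq\widehat{\mathbf j}$. The proof of Theorem A gives $r\iota\mathbf j\simeq\mathbf j$. Since $\mathbf{kk}$ is a localization of $\mathrm{Alg}$ and $r\iota$ preserves colimits, $r\iota\simeq\mathrm{id}$.

The construction $H\mapsto\widehat H$ uses only colimits and finite limits. Hence $\iota rU\simeq\widehat{H_U}$. For $H=H_U$, Lemma 5.1 and Proposition 5.2 give a natural map
$$F(\mathcal C)\simeq U(H^0\operatorname{Tw}\mathcal C)\xleftarrow{\ \sim\ }U(\tau_{\le0}\operatorname{Tw}\mathcal C)\longrightarrow U(\operatorname{Tw}\mathcal C)\simeq U(\mathcal C).$$
Apply the construction $F\mapsto L((LF)_\infty)$ to this map. The construction leaves $U$ unchanged, by homotopy invariance and Lemma 3.2. We obtain a map $\widehat{H_U}\to U$, and hence a transformation $\varepsilon:\iota r\to\mathrm{id}$.

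For countable unital $B$, the composite $H_U(B)\to\widehat{H_U}(B)\to U(B)$ is the canonical equivalence. By Proposition 4.3, $\varepsilon$ is invertible on $U(B)$. These objects generate the image of $\iota$ under shifts and colimits, so $\varepsilon\iota$ is invertible. In
$$\operatorname{map}(X,Y)\to\operatorname{map}(\iota X,\iota Y)\to\operatorname{map}(r\iota X,r\iota Y)\to\operatorname{map}(\iota r\iota X,\iota r\iota Y),$$
both composites of two arrows are therefore equivalences. So the first arrow is an equivalence. ∎

## 6. Varieties

Let $k$ be a field, and write $U(X)=U(\operatorname{Perf}X)$. We use the following known results.

- Localizing invariants satisfy localization with supports and Nisnevich descent [TT].
- Truncating invariants send abstract blow-up squares to pullbacks [LT, Theorem A.2].
- For a closed immersion $i:Z\to X$ of smooth schemes, every homotopy invariant localizing invariant inverts $i_*:\operatorname{Perf}Z\to\operatorname{Perf}_ZX$. This is the dévissage theorem of [TV].
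- $KH$ is a motivic invariant that preserves filtered colimits [T; LT, Proposition 3.14].

Zariski descent and homotopy invariance give $U(A_X)\simeq U(X)$.

**Proof of Theorem C.** We may assume that $B$ is unital. The class $1\in KH_0(k)$ gives a transformation $\operatorname{map}(U(k),-)\to KH$ of exact functors on $\mathrm{Mot}$. By Theorem B and [CT, Theorem 8.2.1], it is an equivalence on motives of algebras. By Zariski descent it is an equivalence on $U(\operatorname{Perf}Y\otimes B)$ for every variety $Y$.

Again by Zariski descent, $U(\operatorname{Perf}Y\otimes-)$ is a finite limit of functors $U(A\otimes-)$ with $A$ an algebra. Each of these is a motivic invariant, so $U(\operatorname{Perf}Y\otimes-)$ is one too. By the universal property of $\mathrm{Mot}$, the monoidal Morita ∞-category of the $\mathcal S=\operatorname{Perf}Y$, with $Y$ smooth projective, acts on $\mathrm{Mot}$. These $\mathcal S$ are dualizable. Hence, naturally in $\mathcal S$,
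$$\operatorname{map}(U\mathcal S,UB)\simeq\operatorname{map}(U(k),U(\mathcal S^\vee\otimes B))\simeq KH(\mathcal S^\vee\otimes B).\tag{10}$$
The same holds with $\operatorname{Perf}Z$ in place of $B$. The map induced by a functor corresponds to the class of its kernel.

The pairing $R\Gamma(Y,-\otimes-)$ identifies $\mathcal S^\vee$ with $\operatorname{Perf}Y$. By the projection formula, the dual of a pushforward is the corresponding pullback.

Now consider the cube $I\mapsto U(D_I)$ of pushforwards, where $D_\emptyset=\bar X$. By dévissage it is equivalent to the cube $I\mapsto U(\operatorname{Perf}_{D_I}\bar X)$. By localization, taking cofibres in the $i$-th direction removes $D_i$ from $\bar X$. So the total cofibre is $U(X)$. Applying (10) gives
$$\operatorname{map}(U(X),UB)\simeq\operatorname{fib}\Big(KH(\bar X_B)\to\lim_{I\ne\emptyset}KH((D_I)_B)\Big),$$
where the maps are pullbacks. The limit is $KH(D_B)$, by descent for closed covers applied to the truncating invariant $KH(-\otimes B)$. Theorem B completes the proof. ∎

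**Corollary 6.1.** *If $\operatorname{char}k=0$, every finitely generated commutative algebra $A$ lies in the stable subcategory of $\mathbf{kk}$ generated by the $A_Y$ with $Y$ smooth projective. In particular, $kk_*(A,-)$ preserves filtered colimits.*

*Proof.* We may assume that $A$ is unital, and by Theorem B we may work in $\mathrm{Mot}$. Resolution of singularities, cdh descent and induction on dimension reduce the claim to motives of smooth varieties. For these, use a normal crossings compactification and the cube above. The last assertion follows from $kk_*(A_Y,B)=KH_*(Y_B)$. ∎

**Proof of Theorem D.** Tensor products preserve extensions and $kk$-equivalences, so $\mathbf{kk}^c$ is symmetric monoidal with exact tensor product. Put $\mathcal K=\operatorname{Ind}((\mathbf{kk}^c)^{op})$.

The functor $\operatorname{Spec}A\mapsto j(A)$ from smooth affine schemes to $\mathcal K$ is symmetric monoidal and homotopy invariant. It sends the pointed scheme $\mathbb G_m$ to the invertible object $\sigma$. By Theorem B it sends affine Nisnevich squares to pushouts, and these squares suffice to define Nisnevich descent [AHW]. The universal property of $SH(k)$ [Ro] therefore extends it to a symmetric monoidal colimit-preserving functor $\rho:SH(k)\to\mathcal K$.

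In characteristic zero, $\Sigma^\infty_+X$ is dualizable for smooth $X$ [Ri]. So $j(\mathcal O(X))$ is dualizable in $\mathcal K$ for smooth affine $X$. Its dual is compact, since the unit of $\mathcal K$ is compact. Together with Corollary 6.1, this proves the first assertion.

Let $\mathcal E\in SH(k)$ be the image of the unit under the right adjoint of $\rho$. Duality and adjunction give
$$\operatorname{map}_{\mathbf{kk}}(\mathcal O(X),\mathcal O(Y))\simeq\operatorname{map}_{\mathcal K}\big(\rho(\Sigma^\infty_+Y\wedge(\Sigma^\infty_+X)^\vee),1\big)\simeq\operatorname{map}(\Sigma^\infty_+Y,\mathcal E\wedge\Sigma^\infty_+X).$$

It remains to identify $\mathcal E$. As a $\mathbb G_m$-spectrum, its $n$-th term is $\operatorname{Spec}A\mapsto\operatorname{map}_{\mathbf{kk}}(\sigma^{\otimes n},A)$, and its bonding maps are given by $-\otimes\sigma$. The generator $[t]\in KH_1(\sigma)\cong\mathbb Z$ is an isomorphism $j(k)[1]\to j(\sigma)$. It identifies the $n$-th term with $KH[-n]$.

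The bonding maps become shifts of transformations $KH(A)[1]\to KH(A\otimes\sigma)$. These are defined on all of $\mathbf{kk}$ and send $1$ to $\pm[t]$. Since $k$ corepresents $KH$, Yoneda's lemma shows that they are multiplication by $\pm[t]$. After adjusting signs, this is the Bott spectrum defining $KGL$ [C1]. ∎

## 7. The universal coefficient theorem

**Lemma 7.1.** *For every algebra $B$ there is a homomorphism $B\to B_\infty$ with $KH_*(B_\infty)=0$ and the following property. It is inverted by every exact functor $P:\mathbf{kk}\to\mathrm{Sp}$ such that $P(k)=0$ and $P\circ j$ preserves filtered colimits.*

*Proof.* In a category of fibrant objects, every morphism of the homotopy category has the form $fw^{-1}$ [Br]. So we can choose homomorphisms $C_\lambda\to B$, for $\lambda\in\Lambda$, that are jointly surjective on $KH_*$, with each $j(C_\lambda)$ a shift of $j(k)$. Together they define a diagonal homomorphism
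$$C=\bigoplus_\lambda C_\lambda\longrightarrow B'=M_\Lambda B.$$

Let $\Gamma$ and $\Sigma$ be the cone and suspension rings of [CT, §4.7], and put $B_1=\Gamma B'\times_{\Sigma B'}\Sigma C$. The extension $M_\infty B'\to B_1\to\Sigma C$ receives a map from the cone extension of $C$. Since $j(\Gamma C)=0$, it follows that $C\to B'\to B_1$ is a fibre sequence in $\mathbf{kk}$.

Thus the homomorphism $B\to B_1$ is zero on $KH_*$. It is inverted by $P$, because $P(C)=0$ and $P(B)\simeq P(B')$. Iterate the construction and take the colimit. ∎

**Proof of Theorem E.** (1) Objects of the thick subcategory generated by $k$ satisfy the UCT [CT, §8.3]. For the converse, put $R=\operatorname{map}(k,k)$, and let $P(B)$ be the cofibre of the composition map
$$\operatorname{map}(k,B)\otimes_R\operatorname{map}(A,k)\longrightarrow\operatorname{map}(A,B).\tag{11}$$
By the hypothesis on $A$, Lemma 7.1 applies to $P$. It gives
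$$P(B)\simeq P(B_\infty)\simeq\operatorname{map}(A,B_\infty).\tag{12}$$
If $A$ satisfies the UCT, the right side vanishes. So (11) is an equivalence for $B=A$.

Write $\operatorname{map}(k,A)$ as a filtered colimit of finite cell $R$-modules. Each stage is realized by a map $C\to A$ in $\mathbf{kk}$, with $C$ finitely built from $k$. The preimage of $\mathrm{id}_A$ under (11) comes from some stage, so $A$ is a retract of such a $C$. The last assertion of (1) is Corollary 6.1.

(2) By Theorem C, part (1) applies to $A=A_Y$. Suppose the UCT holds, so that (11) is an equivalence for $B=A$. The spectra $R=K(k)$ and $\operatorname{map}(k,A)\simeq K(Y)\simeq\operatorname{map}(A,k)$ are connective, and $\pi_0R=\mathbb Z$. Hence $\mathrm{id}_A$ is a finite sum of composites $A\to k\to A$.

Under (10), the identity corresponds to $[\mathcal O_\Delta]$, and such composites correspond to external products. This gives the decomposition of the diagonal. Conversely, such a decomposition makes $A$ a retract of some $k^N$. Idempotents in $kk(k^N,k^N)=M_N(\mathbb Z)$ have free image, so $A\cong k^n$. This in turn implies the UCT.

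(3) Let $Y$ be an elliptic curve over $k$. A decomposition of its diagonal would persist over $\bar k$ and would make $K_0(Y_{\bar k})$ finitely generated. This is impossible, because $Y(\bar k)$ has infinite torsion. By the proof of (2), $P(A_Y)\ne0$ for $A=A_Y$. So by (12) and Theorem C, the algebra $B=(A_Y)_\infty$ satisfies
$$KH_*(B)=0,\qquad KH_*(A_Y\otimes B)\cong kk_*(A_Y,B)\ne0.$$
In particular $j(B)\ne0$.

For the ground ring $\mathbb Z$, take this example over $\mathbb F_p$ and regard $B$ as a ring. The functor $S\mapsto KH(A_Y\otimes_{\mathbb Z}S)$ on rings is homotopy invariant and matrix stable. It is excisive because, for an ideal $I\subset S$, the kernel of $A_Y\otimes I\to A_Y\otimes S$ has square zero. It therefore factors through $kk$ over $\mathbb Z$, and it does not vanish on $B$. ∎

## References

- [AHW] A. Asok, M. Hoyois, M. Wendt, *Affine representability results in $\mathbb A^1$-homotopy theory I: vector bundles*, Duke Math. J. 166 (2017).
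- [BGT] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).
- [Br] K. Brown, *Abstract homotopy theory and generalized sheaf cohomology*, Trans. AMS 186 (1973).
- [C1] D.-C. Cisinski, *Descente par éclatements en K-théorie invariante par homotopie*, Ann. of Math. 177 (2013).
- [C2] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [CE] G. Cortiñas, E. Ellis, *Isomorphism conjectures with proper coefficients*, J. Pure Appl. Algebra 218 (2014).
- [CM] G. Cortiñas, D. Montero, *Algebraic bivariant K-theory and Leavitt path algebras*, J. Noncommut. Geom. 15 (2021).
- [CT] G. Cortiñas, A. Thom, *Bivariant algebraic K-theory*, J. reine angew. Math. 610 (2007).
- [Dr] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004).
- [E] A. Efimov, *Rigidity of the category of localizing motives*, arXiv:2510.17010.
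- [ER] E. Ellis, E. Rodríguez Cirone, *Homotopy structures realizing algebraic kk-theory*, arXiv:2412.19936.
- [G1] G. Garkusha, *Homotopy theory of associative rings*, Adv. Math. 213 (2007).
- [G2] G. Garkusha, *Algebraic Kasparov K-theory II*, Ann. K-Theory 1 (2016).
- [Go] T. Goodwillie, *Calculus III: Taylor series*, Geom. Topol. 7 (2003).
- [K] B. Keller, *On differential graded categories*, Proc. ICM 2006, vol. II.
- [LT] M. Land, G. Tamme, *On the K-theory of pullbacks*, Ann. of Math. 190 (2019).
- [Ri] J. Riou, *Dualité de Spanier–Whitehead en géométrie algébrique*, C. R. Math. 340 (2005).
- [Ro] M. Robalo, *K-theory and the bridge from motives to noncommutative motives*, Adv. Math. 269 (2015).
- [RSW] M. Ramzi, V. Sosnilo, C. Winges, *Every motive is the motive of a stable ∞-category*, arXiv:2503.11338.
- [T] G. Tabuada, *$\mathbb A^1$-homotopy theory of noncommutative motives*, J. Noncommut. Geom. 9 (2015).
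- [TT] R. Thomason, T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, The Grothendieck Festschrift III, 1990.
- [TV] G. Tabuada, M. Van den Bergh, *The Gysin triangle via localization and $\mathbb A^1$-homotopy invariance*, Trans. AMS 370 (2018).
- [W] C. Weibel, *Homotopy algebraic K-theory*, Contemp. Math. 83 (1989).
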